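\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ud}{\mathrm d}
\newcommand{\LZ}{\mathcal Z}
\newcommand{\LW}{\mathcal W}

\title{Multiple $\SLE_\kappa\left(\frac{\kappa-6}{2},\frac{\kappa-6}{2}\right)$ by Bayes' rule and reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $N\ge1$ and $\kappa\in(0,4)$. Liu gave two flow-line constructions of multiple $N$-$\SLE_\kappa\left(\frac{\kappa-6}{2},\frac{\kappa-6}{2}\right)$, proved that this law is unique, and related its hitting points to $\beta$-Jacobi ensembles with $\beta=8/\kappa$. We give a shorter proof, which treats both constructions at once and allows the starting points to coincide. Existence follows from Bayes' rule and a reflection symmetry, with no uniform estimate on Coulomb gas integrals. Uniqueness follows from a one-step comparison of resampling kernels. As an application, we also shorten the proof of Liu's theorem on critical Ising interfaces which all reach a free boundary arc.
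\end{abstract}

\section{Introduction}

Schramm--Loewner evolution (SLE) describes interfaces of critical planar lattice models. When an interface may end anywhere on a boundary arc, the relevant variant is $\SLE_\kappa\left(\frac{\kappa-6}{2},\frac{\kappa-6}{2}\right)$, also called dipolar SLE. Hongler and Kyt\"ol\"a~\cite{HK} obtained it from the Ising model with a free arc, and Izyurov~\cite{Izy} treated any number of boundary arcs. Liu~\cite{Liu} studied the version with $N$ curves. He constructed it from a Gaussian free field (GFF) whose boundary data jump at random points with a Coulomb gas density. Random force points of this kind also appear in~\cite{FLPW}.

The existence proof in~\cite{Liu} computes, for each of two constructions, the exact law of one complete curve. This needs uniform bounds on two families of integrals, and the two laws are then matched by induction. Uniqueness is obtained from a Markov chain run for $3N$ steps, following~\cite{Zhan}. A further approximation handles a common starting point.

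The constructions and theorems below are Liu's, but we use none of his results. Our proof rests on three observations.
\begin{itemize}
\item The conditional law of the random jump points given one curve can be read off from Bayes' rule. It matters only up to normalisation, so no integral has to be controlled.
\item The pair of constructions is invariant under reflection. Curves can therefore be removed from either side until one is left, and the two constructions need not be compared.
\item For two laws with the resampling property, the density of one with respect to their average is a function of the last curve, and also a function of the other curves. One resampling step forces it to be constant.
\end{itemize}
The argument with densities is a standard device for Gibbs measures~\cite{Geo}. Uniqueness by resampling, and the idea of separating a common starting point by growing the curves a little, go back to~\cite{MS2}; see also~\cite{BPW}.

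\subsection{Multiple $N$-$\SLE_\kappa\left(\frac{\kappa-6}{2},\frac{\kappa-6}{2}\right)$}

Fix $\kappa\in(0,4)$. By conformal invariance, it is enough to work in the upper half-plane $\HH$ with a \emph{configuration}
\[c=(x_1,\ldots,x_N;u),\qquad x_1\le\cdots\le x_N<u.\]
Consider $N$-tuples of simple crosscuts $\gamma_j$ from $x_j$ to $(u,\infty)$, ordered from left to right and disjoint except for common starting points. Let $y_j$ be the endpoint of $\gamma_j$, and set $y_0=\infty$ and $y_{N+1}=u$. A law on such tuples is a \emph{multiple $N$-$\SLE_\kappa\left(\frac{\kappa-6}{2},\frac{\kappa-6}{2}\right)$}, or briefly a multiple SLE, if the following holds for every $j$. Given the other curves, $\gamma_j$ is a dipolar $\SLE_\kappa$ from $x_j$ to the arc $(y_{j+1},y_{j-1})$ in the component of their complement adjacent to that arc.

Let $S\subset\{1,\ldots,N\}$ be one of the two sets $\{N-1,N-3,\ldots\}$ and $\{N,N-2,\ldots\}$. Put
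\[\rho=\rho(S):=\tfrac{\kappa-6}{2}+2\cdot\one_{\{N\in S\}}.\]
For points $z=(z_i)_{i\in S}$ of $(u,\infty)$, decreasing in $i$, define
\begin{equation}\label{eq:G}
G_S(c;z):=\prod_{i\in S}\Big[(z_i-u)^{-\frac{2\rho}{\kappa}}\prod_{j=1}^N(z_i-x_j)^{-\frac4\kappa}\Big]\prod_{\substack{i,k\in S\\ i<k}}(z_i-z_k)^{\frac8\kappa},\qquad I_S(c):=\int G_S(c;z)\,\ud z.
\end{equation}
The integral converges, by comparison with the Selberg integral in Corollary~\ref{cor:hit}. It is symmetric and real-analytic in $x_1,\ldots,x_N<u$. We write $\LZ_N$ for $I_S$ when $N\notin S$, and $\LW_N$ when $N\in S$.

Let $\lambda=\pi/\sqrt\kappa$ and $\chi=2/\sqrt\kappa-\sqrt\kappa/2$. Define a law $\PP_S^c$ as follows.
\begin{itemize}
\item Sample $z$ with density $G_S(c;z)/I_S(c)$.
\item Given $z$, sample a GFF $\Gamma$ with piecewise constant boundary data, equal to $\lambda$ on $(x_N,u)$. From left to right, the data jump by $2\lambda$ at each $x_j$, by $\rho\lambda$ at $u$, and by $-4\lambda$ at each $z_i$.
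\item Let $\gamma_j$ be the flow line of $\Gamma$ from $x_j$ with angle $2\lambda(N-j)/\chi$, stopped on hitting $[u,\infty)$.
\end{itemize}
(The angles are printed in the opposite order in~\cite{Liu}. The order above is the one that matches the boundary data and Section~2.2 there.)

\begin{theorem}\label{thm:exist}
For every configuration $c$ and both choices of $S$, the law $\PP_S^c$ is a multiple SLE. Under this law, $y_i=z_i$ for all $i\in S$.
\end{theorem}

\begin{theorem}\label{thm:unique}
For every configuration $c$, there is only one multiple SLE.
\end{theorem}

For distinct starting points, these are Theorems~1.1--1.3 of~\cite{Liu}. For a common starting point, they are Theorems~1.5--1.7 there. Let Jacobi$(m;\beta,a,b)$ be the law of $m$ unordered points of $(0,1)$ with density proportional to
\[\prod_i t_i^{\beta a/2-1}(1-t_i)^{\beta b/2-1}\prod_{i<k}|t_i-t_k|^\beta.\]
Let $\mathsf B:=\int_0^1(t(1-t))^{2/\kappa-1}\ud t$.

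\begin{corollary}\label{cor:hit}
Under the multiple SLE, $(y_i)_{i\in S}$ has density $G_S/I_S$ for both choices of $S$. If $c=(0,\ldots,0;1)$, then $\{1/y_i:i\in S\}$ has the law Jacobi$(|S|;\frac8\kappa,a,b)$, where $a=\frac32-\one_{\{1\in S\}}$ and $b=\frac32-\one_{\{N\in S\}}$. Moreover,
\begin{equation}\label{eq:identity}
\prod_{j=1}^N(u-x_j)^{2/\kappa}\,\LW_N(c)=\mathsf B^{\one_{\{N\text{ odd}\}}}\,\LZ_N(c).
\end{equation}
\end{corollary}

\subsection{Critical Ising model}

Let $\Omega$ be a simply connected domain with locally connected boundary. Let $p_1,\ldots,p_{N+2}$ be distinct boundary points in counterclockwise order, and put $p_0=p_{N+2}$. Let $(\Omega_\delta;p_1^\delta,\ldots,p_{N+2}^\delta)$ be polygons on $\delta\mathbb Z^2$ which converge to this polygon in the close-Carath\'eodory sense of~\cite{Kar}. This is Carath\'eodory convergence in which the marked points converge and do not lie in deep fjords.

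Consider the critical Ising model on the faces of $\Omega_\delta$. The boundary condition is $(-1)^j$ on $(p_{j-1}^\delta p_j^\delta)$ for $1\le j\le N+1$, and free on $(p_{N+1}^\delta p_{N+2}^\delta)$. Let $\gamma_j^\delta$ be the interface from $p_j^\delta$, turning left at ambiguous vertices. Let $A_\delta$ be the event that all $N$ interfaces end on the free arc.

Fix a conformal map $\phi:\Omega\to\HH$ with $\phi(p_{N+2})=\infty$, and let $c=(\phi(p_1),\ldots,\phi(p_N);\phi(p_{N+1}))$. Put $a_i=u-x_i$ for $i\le N$, and $a_{N+1}=0$. With $\kappa=3$, define
\begin{gather*}
P_N:=\mathrm{Pf}\Big[\frac{a_i+a_j}{a_i-a_j}\one_{\{i\ne j\}}\Big]_{i,j\le 2\lceil N/2\rceil},\qquad R_N:=P_N\prod_{i=1}^Na_i^{-1/2},\\
\Pi_N:=\prod_{i<j\le N}(x_j-x_i)^{2/3}\prod_{i=1}^Na_i^{-1/2},\qquad F_N:=\mathsf B^{-\lfloor N/2\rfloor}\,\frac{\Pi_N\LZ_N}{R_N}.
\end{gather*}

\begin{theorem}\label{thm:ising}
As $\delta\to0$, we have $\PP[A_\delta]\to F_N(c)$. Given $A_\delta$, the interfaces converge in law to the multiple SLE with $\kappa=3$, for the uniform distance between curves modulo reparameterisation.
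\end{theorem}

This is Theorem~1.9 of~\cite{Liu}; the second formula given there follows from~\eqref{eq:identity}. We keep the induction on $N$ used in~\cite{Liu,PW}. We replace the commutation argument by a Pfaffian computation, and the localisation of martingales by the Lebesgue decomposition.

\section{Preliminaries}

\subsection{Loewner chains and SLE}

For a simple curve from $x_N$, let $W_t$ be its driving function and $g_t$ its Loewner maps. Put
\[c_t:=(g_t(x_1),\ldots,g_t(x_{N-1}),W_t;g_t(u)),\]
where $x_j$ is read as $x_N^-$ if $j<N$ and $x_j=x_N$. Let $\tau$ be the hitting time of $[u,\infty)$. Let $\tau_n$ be the first time at which the curve is within $1/n$ of $[u,\infty)$ or has modulus $n$.

Suppose the curve is a crosscut ending at $y>u$, and let $t\uparrow\tau$. Then $g_t(p)\to W_\tau$ for $p\in[u,y]$, while $g_t\to g_\tau$ and $g_t'\to g_\tau'$ locally uniformly on $(y,\infty)$. The unbounded component of the complement of the curve has the configuration
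\[c':=(g_\tau(x_1),\ldots,g_\tau(x_{N-1});W_\tau).\]

Dipolar $\SLE_\kappa$ from $x$ to $(u,\infty)$ is $\SLE_\kappa(\frac{\kappa-6}{2})$ with force point $u$, stopped at $\tau$. It is a simple crosscut, has the domain Markov property, and is invariant under conformal and anticonformal maps~\cite{SW,MS1}. We use two more facts.
\begin{itemize}
\item[(S1)] Let $\QQ$ be the law of $\SLE_\kappa(2,\ldots,2;\rho)$ from $x_N$ with force points $x_1,\ldots,x_{N-1};u$. Then
\[M_t(z):=G_S(c_t;g_t(z))\prod_{i\in S}g_t'(z_i)\]
is a $\QQ$-martingale up to $\tau_n$. Weighting by $M_{\tau_n}(z)/M_0(z)$ adds a force point of weight $-4$ at each $z_i$. This is~\cite[Theorem~6]{SW}. Its proof by It\^o's formula is unchanged when some of the force points of weight $2$ start at $x_N^-$.
\item[(S2)] Consider two $\SLE_\kappa(\underline\rho)$ processes whose domains, force points and weights agree in a neighbourhood $U$ of their common starting point. Suppose that the marked points which differ are at positive distance from $U$. Stopped on leaving $U$, the two processes have mutually absolutely continuous laws~\cite[Lemma~2.7]{MW}.
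\end{itemize}

\subsection{GFF flow lines}

The following facts are standard; see~\cite[Theorems~1.1--1.3 and~1.5, Sections~4, 6 and~7]{MS1} and~\cite[Lemma~15]{Dub}.
\begin{itemize}
\item[(F1)] Given $z$, the curve $\gamma_N$ is an $\SLE_\kappa(2,\ldots,2;\rho,-4,\ldots,-4)$ with force points $x_1,\ldots,x_{N-1}$; $u$ and $z$. It is a simple crosscut. It ends at $z_N$ if $N\in S$, and in $(u,z_{N-1})$ otherwise, where $z_0=\infty$. (Compare the partial sums of the weights on the right with the thresholds $\frac\kappa2-2$ and $\frac\kappa2-4$.)
\item[(F2)] Given $z$ and $\gamma_N$, the other curves stay to the left of $\gamma_N$. Their images under $g_\tau$ are flow lines, with the same angles, of a GFF on $\HH$. Its boundary value is $-\lambda$ on the image of the left side of $\gamma_N$, and is carried over from $\Gamma$ elsewhere.
\item[(F3)] A conformal map $\psi$ sends flow lines of $\Gamma\circ\psi-\chi\arg\psi'$ to flow lines of $\Gamma$. The map $w\mapsto-\bar w$ sends flow lines of $\Gamma$ to flow lines of $-\Gamma(-\bar w)$ with opposite angles.
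\end{itemize}

\subsection{Ising model}

Only Section~\ref{sec:ising} uses this subsection. Besides the domain Markov property, we need two known inputs. Let $T_n$ be the first time at which a curve from $x_N$ is within $1/n$ of $\R\setminus(x_{N-1},u)$ or has modulus $n$, where $x_0=-\infty$. We transfer $T_n$ to $\Omega_\delta$ by conformal maps converging to $\phi$.
\begin{itemize}
\item[(I1)] \emph{Local convergence.} The function $R_N$ has no zeros. For each $n$, the curve $\gamma_N^\delta$ stopped at $T_n$ converges in law, uniformly modulo reparameterisation. The limit is the preimage under $\phi$ of the Loewner curve driven by
\begin{equation}\label{eq:isingSDE}
\ud W_t=\sqrt3\,\ud B_t+3\,\partial_{x_N}\log R_N(c_t)\,\ud t
\end{equation}
and stopped at $T_n$. See~\cite[Remark~2.5 and Theorem~3.1]{Izy} and~\cite[Section~3]{FWY}.
\item[(I2)] \emph{Strong RSW estimate.} There is a function $\omega$, with $\omega(d)\to0$ as $d\to\infty$, such that the following holds for either sign $s$. Suppose that the two sides of a discrete quad carry only the boundary conditions $s$ and free, and that its two ends are at extremal distance at least $d$. Then spins $-s$ connect the ends with probability at most $\omega(d)$, whatever the boundary condition on the ends. The same bound holds for a crossing of an annulus with radii $r>\epsilon$, where $d=\log(r/\epsilon)$, within those components whose boundary inside the annulus carries only $s$ and free. This is the usual form of~\cite[Corollary~1.7]{CDH}, combined with monotonicity in the boundary condition. For the passage from quads to annuli, see~\cite[Proposition~2.6]{KS}.
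\end{itemize}

\section{Proof of Theorem~\ref{thm:exist}}

\begin{lemma}\label{lem:reflect}
Suppose $u=0$. The reflection $w\mapsto1/\bar w$, followed by reversal of the labels, maps $\PP_S^c$ to $\PP_{\tilde S}^{\tilde c}$. Here $\tilde c=(1/x_N,\ldots,1/x_1;0)$ and $\tilde S=\{N+1-i:i\in S\}$.
\end{lemma}

\begin{proof}
Put $\tilde\rho=\rho(\tilde S)$. Since $2|S|=N-1+\one_{\{1\in S\}}+\one_{\{N\in S\}}$, we have
\begin{equation}\label{eq:neutral}
2N+\rho+\tilde\rho-4|S|=\kappa-4.
\end{equation}
Replace each $z_i$ by its reciprocal in $G_S(c;z)\,\ud z$. The factors $z_i-x_j$ and $z_i-z_k$ keep their exponents. By~\eqref{eq:neutral}, each new variable itself appears with exponent
\[\frac{2\rho+4N-8(|S|-1)}{\kappa}-2=-\frac{2\tilde\rho}{\kappa}.\]
So the reflected points have density proportional to $G_{\tilde S}(\tilde c;\cdot)$.

By (F3), the reflected curves are the flow lines, with the required angles, of
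\[-\Gamma(1/\bar w)+2\chi(\arg w-\pi)-2\lambda(N-1).\]
This field has boundary value $\lambda$ just left of $0$. Its data jump by $2\lambda$ at each $1/x_j$ and by $-4\lambda$ at each $1/z_i$. The jump at $0$ is $-\lambda(2N+\rho-4|S|)-2\pi\chi$. This equals $\tilde\rho\lambda$, by~\eqref{eq:neutral} and $2\pi\chi=(4-\kappa)\lambda$.
\end{proof}

By (F1) and (S1), and because $M_0(z)=G_S(c;z)$, the joint law of $z$ and $\gamma_N[0,\tau_n]$ is
\begin{equation}\label{eq:bayes}
I_S(c)^{-1}\,M_{\tau_n}(z)\,\ud z\,\ud\QQ.
\end{equation}
The next two lemmas describe a marginal and a conditional law of~\eqref{eq:bayes}.

\begin{lemma}\label{lem:marginal}
Under $\PP_S^c$, the law of $\gamma_N[0,\tau_n]$ has density $I_S(c_{\tau_n})/I_S(c)$ with respect to $\QQ$. Hence, before $\tau$,
\begin{equation}\label{eq:SDE}
\ud W_t=\sqrt\kappa\,\ud B_t+\Big(\sum_{j<N}\frac{2}{W_t-g_t(x_j)}+\frac{\rho}{W_t-g_t(u)}+\kappa\,\partial_{x_N}\log I_S(c_t)\Big)\ud t.
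\end{equation}
If $N=1$, then $\gamma_1$ is a dipolar SLE for both choices of $S$.
\end{lemma}

\begin{proof}
Integrate~\eqref{eq:bayes} in the variables $g_{\tau_n}(z_i)$ and apply Girsanov's theorem. Let $N=1$. If $S=\emptyset$, then $I_S=1$ and $\rho=\frac{\kappa-6}2$. If $S=\{1\}$, then $I_S=\mathsf B\,(u-x_1)^{-2/\kappa}$, which lowers the weight at $u$ in~\eqref{eq:SDE} from $\frac{\kappa-2}2$ to $\frac{\kappa-6}2$.
\end{proof}

The following cascade relation appears in~\cite[Lemmas~3.1 and~3.2]{Liu}. We prove it without finding the density of the complete curve $\gamma_N$.

\begin{lemma}\label{lem:cascade}
Let $N\ge2$, and let $S'=S\setminus\{N\}$, viewed as a subset of $\{1,\ldots,N-1\}$. Under $\PP_S^c$ and given $\gamma_N$, the images under $g_\tau$ of $z'=(z_i)_{i\in S'}$ and of $\gamma_1,\ldots,\gamma_{N-1}$ have the law $\PP_{S'}^{c'}$.
\end{lemma}

\begin{proof}
Exactly one of $N$ and $N-1$ belongs to $S$, so
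\begin{equation}\label{eq:merge}
\rho':=\rho(S')=2+\rho-4\cdot\one_{\{N\in S\}}.
\end{equation}
Thus the boundary data in (F2) jump by $\rho'\lambda$ at $W_\tau$. After adding $2\lambda$ to that field, the boundary data and the angles are those in the definition of $\PP_{S'}^{c'}$. It remains to find the conditional law of $z'$.

Let $\mathcal G_n$ be generated by $\gamma_N[0,\tau_n]$ and, if $N\in S$, by $z_N$. By~\eqref{eq:bayes}, the conditional law $\mu_n$ of $z'$ given $\mathcal G_n$ has density $k_nm_n(z')$. Here $m_n$ is the product of those factors of $M_{\tau_n}$ that involve $z'$, and $k_n$ does not depend on $z'$. By (F1), the $\sigma$-fields $\mathcal G_n$ increase to $\sigma(\gamma_N)$. By martingale convergence, almost surely $\mu_n$ converges weakly to the conditional law $\mu$ of $z'$ given $\gamma_N$. Again by (F1), $\mu$ is carried by the open set $O$ of ordered tuples in $(y_N,\infty)$.

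The points $W_{\tau_n}$, $g_{\tau_n}(u)$ and, if $N\in S$, $g_{\tau_n}(z_N)$ all tend to $W_\tau$. By~\eqref{eq:merge}, their exponents in $m_n$ add up to
\[-\frac4\kappa-\frac{2\rho}\kappa+\frac8\kappa\one_{\{N\in S\}}=-\frac{2\rho'}\kappa.\]
Therefore, locally uniformly on $O$,
\[m_n(z')\longrightarrow m(z'):=G_{S'}(c';g_\tau(z'))\prod_{i\in S'}g_\tau'(z_i)>0.\]
For every $f\in C_c(O)$, we now have both $k_n\int fm_n\to\int f\,\ud\mu$ and $\int fm_n\to\int fm$. So $\mu$ has density proportional to $m$. Equivalently, $g_\tau(z')$ has density proportional to $G_{S'}(c';\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By (F1), Lemma~\ref{lem:cascade} and induction, the curves are ordered crosscuts which meet only at common starting points, and $y_i=z_i$ for $i\in S$.

Fix $j$. Reveal $\gamma_N,\ldots,\gamma_{j+1}$ one at a time, using Lemma~\ref{lem:cascade}. By Lemma~\ref{lem:reflect}, the same lemma applies to the leftmost curve, so we can next reveal $\gamma_1,\ldots,\gamma_{j-1}$. The conditional law of $\gamma_j$ is then one of the two constructions with $N=1$ in the remaining component. By Lemma~\ref{lem:marginal}, it is dipolar SLE.
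\end{proof}

\section{Proof of Theorem~\ref{thm:unique} and Corollary~\ref{cor:hit}}

Suppose $x_{N-1}<x_N$. For a crosscut $\alpha$ from a point left of $x_N$ to $(u,\infty)$, let $K_\alpha$ be the law of dipolar SLE from $x_N$ in the component to the right of $\alpha$. The use of a smaller domain in the next lemma is borrowed from~\cite[Lemma~3.4]{Liu}.

\begin{lemma}\label{lem:overlap}
For any two such crosscuts $\alpha$ and $\alpha'$, the laws $K_\alpha$ and $K_{\alpha'}$ are not mutually singular.
\end{lemma}

\begin{proof}
Choose a third such crosscut $\alpha''$ strictly to the right of both. Under $K_{\alpha''}$, the curve almost surely stays at positive distance from $\alpha''$. Apply (S2) outside the $\epsilon$-neighbourhood of $\alpha''$ and let $\epsilon\to0$. This gives $K_{\alpha''}\ll K_\alpha$ and $K_{\alpha''}\ll K_{\alpha'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
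We use induction on $N$; the case $N=1$ is the definition. Under any multiple SLE, given $\gamma_N$, the other curves form a multiple SLE in the left component. By induction, their conditional law is determined.

\emph{Case 1: $x_{N-1}<x_N$.} Let $\nu$ and $\nu'$ be multiple SLEs. Put $\mu=(\nu+\nu')/2$ and $f=\ud\nu/\ud\mu$. The laws $\nu$ and $\mu$ have the same conditional law given $\gamma_N$. They also have the same conditional law given $\eta:=(\gamma_1,\ldots,\gamma_{N-1})$. Hence there are functions $f_1$ and $f_2$ such that
\[f=f_1(\gamma_N)=f_2(\eta)\qquad\mu\text{-almost surely}.\]
So, for $\mu$-almost every $\eta$, the function $f_1$ is $K_{\gamma_{N-1}}$-almost surely equal to the constant $f_2(\eta)$. By Lemma~\ref{lem:overlap}, any two of these constants agree. Thus $f$ is constant and $\nu=\nu'$.

\emph{Case 2: exactly $k\ge2$ of the starting points equal $x_N$.} Take any multiple SLE and a stopping time $0<s<\tau$ for $\gamma_N$. By the Markov property of dipolar SLE, given $\gamma_N[0,s]$, the images under $g_s$ of the remaining curves form a multiple SLE with configuration $c_s$. This configuration belongs to Case~1, so their law is $\PP_S^{c_s}$. Since $s$ can be arbitrarily small, $W$ solves~\eqref{eq:SDE} on $(0,\tau)$ for a Brownian motion $B$.

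Put $V_t=g_t(x_N^-)$, $X_t=W_t-V_t$ and $Y_t=W_t+(k-1)V_t$. Then $X_t>0$ for $t>0$, and
\[\ud X_t=\sqrt\kappa\,\ud B_t+\Big(\frac{2k}{X_t}+\Phi(c_t)\Big)\ud t,\qquad \ud Y_t=\sqrt\kappa\,\ud B_t+\Phi(c_t)\,\ud t,\]
where $\Phi$ is smooth near $c$. The other coordinates of $c_t$ also have drifts that are smooth near $c$. Let $\zeta\in(0,\tau)$ be the exit time of $c_t$ from a small ball around $c$.

Consider two solutions with the same path $B$, and let $\Delta$ be their difference in these coordinates. The noise cancels and $x\mapsto2k/x$ is decreasing. Hence $\frac{\ud}{\ud t}|\Delta|^2\le C|\Delta|^2$ for $t>0$, until one of them leaves the ball. As $\Delta_0=0$, Gronwall's lemma gives $\Delta=0$. Thus $\gamma_N[0,\zeta]$ is a fixed function of $B$, and its law is determined. Given $\gamma_N[0,\zeta]$, the rest has the law $\PP_S^{c_\zeta}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hit}]
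The first claim follows from Theorems~\ref{thm:exist} and~\ref{thm:unique}. The second is the substitution $t_i=1/z_i$ in~\eqref{eq:G}, with the exponents computed in Lemma~\ref{lem:reflect}.

The two constructions have the same law, so their drifts in~\eqref{eq:SDE} agree. This says that the ratio of the two sides of~\eqref{eq:identity} has zero derivative in $x_N$. The ratio is analytic, symmetric in the $x_j$ and translation invariant, so it is constant. At $c=(0,\ldots,0;1)$, with $\theta=4/\kappa$ and $m=|S|$, Selberg's formula~\cite{FW} gives
\[I_S=\prod_{j=0}^{m-1}\frac{\Gamma(\theta(a+j))\,\Gamma(\theta(b+j))\,\Gamma(\theta(j+1))}{\Gamma(\theta)\,\Gamma(\theta(a+b+m+j-1))},\]
where $\Gamma$ now denotes the Gamma function. For even $N$, the two choices of $S$ only exchange $a$ and $b$. For $N=2M+1$, the triples $(m,a,b)$ are $(M+1,\frac12,\frac12)$ and $(M,\frac32,\frac32)$, and the ratio is $\Gamma(\theta/2)^2/\Gamma(\theta)=\mathsf B$.
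\end{proof}

\section{Proof of Theorem~\ref{thm:ising}}\label{sec:ising}

In this section $\kappa=3$. Put $q_k=a_k/a_{k-1}\in(0,1)$ for $2\le k\le N$. Note that $F_0=F_1=1$.

\begin{lemma}\label{lem:F}
For $N\ge2$, $F_N$ is a function of $(q_2,\ldots,q_N)$. It extends to a positive continuous function on $(0,1)^{N-2}\times[0,1)$, equal to $F_{N-1}(x_1,\ldots,x_{N-1};u)$ when $q_N=0$.
\end{lemma}

\begin{proof}
Counting degrees shows that $F_N$ is scale invariant. At $a_N=0$ we have $P_N=P_{N-1}$. For even $N$ this is the definition; for odd $N$, subtract row and column $N$ from row and column $N+1$. Since $P_N$ has no zeros, induction gives $P_N>0$. By dominated convergence, $\LZ_N$ extends continuously to $x_N=u$, with value $\LW_{N-1}$. Now apply~\eqref{eq:identity} with $N-1$ points.
\end{proof}

\begin{lemma}\label{lem:density}
The law of $\gamma_N[0,T_n]$ under the multiple SLE has density $F_N(c_{T_n})/F_N(c)$ with respect to the law given by~\eqref{eq:isingSDE}.
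\end{lemma}

\begin{proof}
Put $J_t=g_t'(u)^{1/16}\prod_{j<N}g_t'(x_j)^{1/2}$. By~\cite[Theorem~6]{SW} and Lemma~\ref{lem:marginal}, the first law is $\SLE_3$ weighted by $J_t\Pi_N(c_t)\LZ_N(c_t)$. It suffices to show that $J_tR_N(c_t)$ is a local martingale for $\SLE_3$, because weighting by it then gives~\eqref{eq:isingSDE}. By It\^o's formula, we need
\[\Big[\frac32\partial_{x_N}^2+\sum_{j<N}\Big(\frac{2\,\partial_{x_j}}{x_j-x_N}-\frac1{(x_j-x_N)^2}\Big)+\frac{2\,\partial_u}{u-x_N}-\frac1{8(u-x_N)^2}\Big]R_N=0.\]
Let $s_j=\log a_j$ and $h(s)=\coth(s/2)$, so that $h'=(1-h^2)/2$. The entries of the Pfaffian are $h(s_i-s_j)$. Write $v_j=h(s_j-s_N)$ and $v_j'=h'(s_j-s_N)$. Using $\sum_j\partial_{s_j}P_N=0$, the equation becomes
\begin{equation}\label{eq:BPZ}
\Big[\frac32\partial_{s_N}^2+\sum_{j\ne N}\Big(v_j\partial_{s_j}+\frac{v_j'}2\Big)\Big]P_N=0.
\end{equation}

First let $N=2m$. Each term of the Pfaffian contains each index once, so the operator in~\eqref{eq:BPZ} acts on one entry at a time. It sends the entry $v_j$ to $\frac32(v_j''+v_jv_j')=0$. For $i,j\ne N$, it sends the entry $h(s_i-s_j)=(v_iv_j-1)/(v_j-v_i)$ to
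\[(v_i-v_j)\,h'(s_i-s_j)+\tfrac12(v_i'+v_j')\,h(s_i-s_j)=\tfrac12(v_iv_j'-v_jv_i').\]
In exterior algebra, $P_N$ is the top coefficient of $(\xi+v\wedge e_N)^m/m!$, where $v=\sum_{j\neq N}v_je_j$ and the two-form $\xi$ does not involve $e_N$. So the left side of~\eqref{eq:BPZ} is a multiple of the top coefficient of
\[v\wedge v'\wedge(\xi+v\wedge e_N)^{m-1},\qquad v'=\textstyle\sum_{j\ne N}v_j'e_j.\]
This coefficient vanishes, since every term containing $e_N$ contains $v$ twice. For odd $N$, add a variable $s_{N+1}$, apply the same computation, and let $s_{N+1}\to-\infty$.
\end{proof}

In the next lemma we omit $\delta$ from the marked points. By the domain Markov property, the lemma also applies after exploring an initial segment of $\gamma_N^\delta$.

\begin{lemma}\label{lem:RSW}
\begin{enumerate}
\item[(i)] Let $2\le k\le N$. If $(p_{k-1}p_k)$ is at extremal distance at least $d$ from the free arc, then $\PP[A_\delta]\le\omega(d)$.
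\item[(ii)] Suppose that a crosscut $\alpha$ joins $p_N$ to the free arc within distance $\epsilon$ of $p_N$. Let $D$ be the disc of radius $r>\epsilon$ about $p_N$. Suppose that the component of $\Omega_\delta\cap D$ containing $\alpha$ does not touch $[p_0p_{N-1}]$. Then, with probability at least $1-2\omega(\log(r/\epsilon))$, the curve $\gamma_N^\delta$ ends on the free arc without leaving $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Reveal $\gamma_{k-2}^\delta$ and $\gamma_{k+1}^\delta$, where these exist. We may assume that they end on the free arc. Between them lies a quad whose ends are $(p_{k-1}p_k)$ and a part of the free arc. Its ends are at extremal distance at least $d$, and both its sides have sign $(-1)^{k-1}$. On $A_\delta$, spins $(-1)^k$ connect the ends. Apply (I2).

(ii) On each side of $\alpha$, the boundary of $\Omega_\delta$ in this component carries only one sign and free. An interface that leaves $D$ crosses the annulus on one side of $\alpha$, and has spins of both signs along it. Apply (I2) on each side. An interface that stays in $D$ can only end on the free arc.
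\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ising}]
Let $\PP^c$ be the multiple SLE, transported to $\Omega$. We show by induction on $N$ that, for every Lipschitz function $f$ with $|f|\le1$,
\begin{equation}\label{eq:goal}
\E\big[\one_{A_\delta}f(\gamma_1^\delta,\ldots,\gamma_N^\delta)\big]\longrightarrow F_N(c)\int f\,\ud\PP^c.
\end{equation}
The case $N=0$ is trivial.

\emph{Step 1: the limiting curve.} Let $\gamma$ be the curve given by~\eqref{eq:isingSDE} up to time $\lim_nT_n$, and let $\mathsf P$ be its law. By Lemma~\ref{lem:density}, $F_N(c_{T_n})$ is a positive $\mathsf P$-martingale. Let $L$ be its limit, and let $E=\{L>0\}$.

Under $\PP^c$, the curve $\gamma_N$ is a crosscut ending on the free arc. So, by Lemma~\ref{lem:F}, $F_N(c_{T_n})$ tends to the finite limit $F_{N-1}(c')$. By the Lebesgue decomposition along a filtration~\cite[Theorem~4.3.5]{Dur}, there is no singular part:
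\begin{equation}\label{eq:RN}
\PP^c[\gamma_N\in\cdot\,]=\frac{L}{F_N(c)}\,\mathsf P.
\end{equation}
In particular, $\mathsf P$-almost surely on $E$, the curve $\gamma$ is a crosscut ending inside the free arc, and $L=F_{N-1}(c')$.

For $k<N$, Loewner's equation gives
\[\frac{\ud}{\ud t}\log a_k(c_t)=\frac{2}{(g_t(u)-W_t)(W_t-g_t(x_k))}.\]
The right side increases with $k$, so $q_2,\ldots,q_{N-1}$ increase in time. By Lemma~\ref{lem:F} and compactness, $L=0$ therefore forces $\max_kq_k(c_{T_n})\to1$. In other words, on $E^c$, the largest of the extremal distances in Lemma~\ref{lem:RSW}(i) tends to infinity with $n$.

\emph{Step 2: the discrete curves.} By (I1) and Skorokhod's theorem, we may assume that $\gamma_N^\delta[0,T_n]\to\gamma[0,T_n]$ almost surely for every $n$. Let $f_\delta$ be the conditional expectation, given $\gamma_N^\delta$, of the integrand on the left of~\eqref{eq:goal}.

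Fix $d$. Let $H$ be the event that the hypothesis of Lemma~\ref{lem:RSW}(i) holds for some $k$ in $\Omega_\delta\setminus\gamma_N^\delta[0,T_n]$. Then $\E[|f_\delta|\one_H]\le\omega(d)$. By Step~1, $\PP[E^c\setminus H]\to0$ as $\delta\to0$ and then $n\to\infty$. Since $d$ is arbitrary, $\E[|f_\delta|\one_{E^c}]\to0$.

Let $H'$ be the event that the hypotheses of Lemma~\ref{lem:RSW}(ii) hold in the same slit domain. On $E$, the curve $\gamma$ ends inside the free arc. Hence $\PP[E\setminus H']\to0$ when we let $\delta\to0$, $n\to\infty$, $\epsilon\to0$ and $r\to0$, in this order. By Lemma~\ref{lem:RSW}(ii), on $E$ the curve $\gamma_N^\delta$ ends on the free arc with probability tending to one, and it converges to $\gamma$ in probability. Passing to a subsequence, we may assume that both statements hold almost surely.

On $E$, the polygons to the left of $\gamma_N^\delta$ then converge to the polygon to the left of $\gamma$ in the close-Carath\'eodory sense. Indeed, the only new marked point is the endpoint of $\gamma_N^\delta$, and it is reached along the curve itself. By the domain Markov property and the induction hypothesis,
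\[f_\delta\longrightarrow F_{N-1}(c')\int f(\cdot,\gamma)\,\ud\PP^{c'}=L\int f(\cdot,\gamma)\,\ud\PP^{c'}\qquad\text{on }E,\]
where $\PP^{c'}$ is transported to the left component of $\gamma$. Take expectations, and use~\eqref{eq:RN} and Lemma~\ref{lem:cascade}. This gives~\eqref{eq:goal}.
\end{proof}

\end{document}
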